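# The Complexity of Fairness through Consensus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consensus halving asks for a division of an interval into two parts that $n$ agents all consider equally valuable. By the Borsuk–Ulam theorem, $n$ cuts always suffice. Deligkas, Fearnley, Melissourgos and Spirakis introduced the class BU for problems whose exact solutions are guaranteed in this way. They placed exact consensus halving between FIXP and BU, and left its BU-completeness open. We prove that it is BU-complete, already for piecewise-linear densities. We also prove that BU equals the class BBU of Batziou, Hansen and Høgh, which is defined by the version of the theorem on a ball.

## 1 Introduction

Two heirs are to share a strip of coast. The split needs the approval of $n$ appraisers, who disagree about what each stretch is worth. We may put up fences and give each plot to either heir. A method for doing so can be judged on three counts:

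- **Fairness.** Does every appraiser find the two shares exactly equal?
- **Economy.** How many fences are used?
- **Computation.** How hard is it to find where they go?

The first two have a classical answer: exact agreement is always possible with $n$ fences [12, 17]. Such a division is called a *consensus halving*. Its existence follows from the Borsuk–Ulam theorem, which does not say how to find it.

For approximate agreement, the third question has been answered. Filos-Ratsikas and Goldberg [9] proved the problem PPA-complete, and this holds even for constant error [4]. Exact solutions may be irrational, so they call for a theory over the reals. For Brouwer's theorem that theory is built on the class FIXP. Its complete problems include three-player Nash equilibrium [7] and, by a recent result, Hylland–Zeckhauser equilibrium [14]. Deligkas, Fearnley, Melissourgos and Spirakis [5] defined the analogous class BU for the Borsuk–Ulam theorem. They showed that exact consensus halving is FIXP-hard and lies in BU, and left open whether it is BU-complete.

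The closest earlier result is due to Batziou, Hansen and Høgh [2]. They proved completeness for *strong approximation*, in which one seeks a point near an exact solution. They also introduced a second class, BBU, and showed that the strong approximation versions of BU and BBU agree. To our knowledge, the exact counterparts of both statements have remained open.

The obstacle is that a reduction must leave some cuts free to encode a point of a sphere, and nothing holds these cuts in place. A stray cut corrupts any gadget it lands in. The usual remedy is to run many copies of a computation and balance the sum of their outputs. But a few corrupted copies can cancel a small nonzero output of all the others, so this gives only an approximate zero. We remove the error entirely.

**Theorem 2, informal statement.** *Finding an exact consensus halving is BU-complete.*

We also show that the two formulations of the Borsuk–Ulam theorem have the same exact complexity.

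**Theorem 3, informal statement.** *BU = BBU.*

The main idea has a parallel in the work of Othman, Papadimitriou and Rubinstein on course allocation [16]. Their gadgets face a bounded market-clearing error, yet fix a price with an accuracy independent of that error. They do so with a crowd of identical students, larger than the error, who all change their demand when the price crosses a threshold. In our reduction, copies of a circuit play the students and stray cuts play the clearing error. Each copy responds with full strength to any nonzero value, however small. Balance is then possible only at an exact zero.

Several ingredients are borrowed. Encoding numbers by cuts, and squaring them with a linear density, come from [8, 5]. Copies that tolerate stray cuts and reversed labels come from [9, 11, 2]. The one-node sign gate is from [10].

## 2 The Consensus Halving Problem

An *algebraic circuit* is an acyclic circuit with rational constants and gates $+,-,\times,\div,\max,\min$. It is promised never to divide by zero on its stated domain. We write $a^{\pm}=\max(\pm a,0)$ and $[a]=\max(-1,\min(a,1))$, applied coordinatewise to vectors. Let
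$$S^n=\{y\in\mathbb R^{n+1}:\|y\|_1=1\},\qquad B^n=[-1,1]^n .$$

**Definition 1.** A point $y\in S^n$ describes a division of $[0,1]$. Piece $j$ starts at $t_j=\sum_{l<j}|y_l|$, has length $|y_j|$, and is labelled by the sign of $y_j$. A *cut* is a point where the label changes. The *imbalance* of a measure with distribution function $\Phi$ is
$$\Delta_\Phi(y)=\sum_{j}\big(\Phi(t_j+y_j^+)-\Phi(t_j+y_j^-)\big). \tag{1}$$
This is the measure labelled $+$ minus the measure labelled $-$.

**Definition 2 (Consensus Halving).** The input consists of $n$ nonatomic measures on $[0,1]$, given by algebraic circuits for their distribution functions $\Phi_1,\dots,\Phi_n$. The output is a point $y\in S^n$ with $\Delta_{\Phi_i}(y)=0$ for all $i$.

**Theorem 1** ([12, 17]). *Every instance has a solution.*

### Real Search Problems and BU

When solutions are real vectors, a reduction must say how they are translated. A *PL-reduction* is a polynomial-time algorithm that produces an instance of the target problem together with a *solution map*. This map must send every solution of the new instance to a solution of the original one. It is given by a circuit that uses only $+,-,\max,\min$, rational constants, and multiplication by rational constants. The reduction is *separable linear* if each output of the map has the form $ay_j+b$.

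BU and BBU are the classes of problems that PL-reduce, respectively, to the following two problems. In both, $f$ is an algebraic circuit.

- **Borsuk–Ulam.** Given $f:S^n\to\mathbb R^n$, find $x$ with $f(x)=f(-x)$.
- **Ball-BU.** Given $f:B^n\to\mathbb R^n$ with $f(-x)=-f(x)$ on $\partial B^n$, find a zero of $f$.

One could forbid division gates, or allow more general solution maps. Our completeness result holds under these conventions too. It handles division, uses only PL-reductions, and produces instances that need no division.

## 3 Consensus Halving is BU-Complete

**Theorem 2.** *Consensus Halving is BU-complete, even when every measure has an explicitly given, nonnegative, piecewise-linear density.*

### Membership in BU

This part is known [5]. By (1), the map $y\mapsto(\Delta_{\Phi_i}(y))_i$ is odd and has a polynomial-size circuit. It takes equal values at $y$ and $-y$ exactly when $y$ is a solution.

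### The problem Cube-BU

We reduce from **Cube-BU**: given an algebraic circuit for an odd map $F:\partial B^{n+1}\to\mathbb R^n$, find a zero of $F$.

To see that this problem is BU-hard, put $m_0=0$ and $m_i=\max(m_{i-1},|x_i|)$, and define
$$\varphi_i(x)=(x_i-m_{i-1})^+-(-x_i-m_{i-1})^+ .$$
The map $\varphi$ is odd and is a valid solution map. Since $|\varphi_i(x)|=m_i-m_{i-1}$, we have $\|\varphi(x)\|_1=\|x\|_\infty$. An instance $f$ of Borsuk–Ulam therefore reduces to $F(x)=f(\varphi(x))-f(-\varphi(x))$.

We will evaluate $F$ with an exact variant of the generalized circuits of [3], which may contain cycles.

**Definition 3.** A *generalized circuit* has inputs $x_1,\dots,x_{n+1}$ and a set $V$ of nodes. Each node $v$ has one equation with rational coefficients:
$$v=\Big[\,b_v+\sum_i\alpha_{vi}x_i+\sum_{u\in V}\big(\alpha_{vu}u+\beta_{vu}u^2\big)\Big]. \tag{2}$$
An assignment to the nodes is *consistent with $x$* if it satisfies all these equations. The circuit is *normal* if $\alpha_{vi}\le0$ and $\alpha_{vu}\le-2|\beta_{vu}|$ throughout.

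**Lemma 1 (threshold circuit).** *Given $F$, one can construct in polynomial time a normal generalized circuit with nodes $s_1,\dots,s_n$ that has the following property. For every $x\in\partial B^{n+1}$, every assignment consistent with $x$ satisfies $s_i=\operatorname{sign}F_i(x)$ whenever $F_i(x)\neq0$.*

The proof is in Appendix B.

### Overview of the Reduction

We build the instance on a long interval, and rescale it to $[0,1]$ at the end. The *reading* of an interval of length 2 is half the imbalance of the density 1 on that interval. It lies in $[-1,1]$.

The instance begins with consecutive *input intervals* $X_1,\dots,X_{n+1}$ of length 2. Their readings form a vector $x$. They are followed by $2n+1$ *panels*, each of which simulates the circuit of Lemma 1. Every agent of a panel forces one cut inside that panel. We then add $n$ more agents, who require the outputs of the panels to balance. Only the $n$ cuts that come with these last agents are free to move.

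### Gate gadgets

A panel consists of four consecutive intervals $P_v,I_v,N_v,J_v$ for each node $v$ in turn. The interval $I_v$ has length $2K$, and the others have length 2. The *window* $W_v$ is the middle part of $I_v$ of length 2, with local coordinate $\xi\in[-1,1]$. Here
$$\gamma_v=b_v+\sum_u\beta_{vu},\qquad K=1+\max_v\Big(|\gamma_v|+\sum_i|\alpha_{vi}|+\sum_u|\alpha_{vu}|\Big).$$

The panel has two agents for each node $v$. The first has density 1 on $J_v$. The density of the second is the sum of the following terms:

- $1$ on $I_v$;
- $-\alpha_{vi}$ on $X_i$, for each $i$;
- $-\alpha_{vu}-2\beta_{vu}\xi$ on the window $W_u$ of the same panel, for each $u$;
- $|\gamma_v|$ on $N_v$ if $\gamma_v\ge0$, and on $P_v$ otherwise.

All terms are nonnegative because the circuit is normal.

**Lemma 2 (gate gadget).** *In any solution, the following hold for each panel.*

1. *Every $I_v$ and every $J_v$ has a cut in its interior.*
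2. *Suppose the interior of the panel contains no further cuts, and let $\sigma\in\{\pm1\}$ be the label at its left end. Then there is an assignment consistent with $\sigma x$ such that every window $W_v$ has reading $\sigma v$.*

*Proof.* The first agent of $v$ needs a cut in $J_v$. If $I_v$ has no interior cut, the first term of the second agent has imbalance $\pm2K$. Her other terms have total mass less than $2K$, so she is not satisfied. This proves part 1.

In part 2, the label changes exactly twice for each node. Hence $P_v$ has label $\sigma$ and $N_v$ has label $-\sigma$. Within $I_v$, the label changes from $\sigma$ to $-\sigma$ at some offset $\theta_v$ from the centre. Assign $v=[\theta_v]$. A density $a+b\xi$ on $W_u$ then has imbalance
$$\sigma\Big(\int_{-1}^{u}-\int_u^1\Big)(a+b\xi)\,d\xi=\sigma\big(2au+b(u^2-1)\big).$$
In particular, $W_u$ has reading $\sigma u$. The second agent of $v$ is satisfied, so
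$$2\sigma\theta_v-2\sum_i\alpha_{vi}x_i-2\sigma\sum_u\big(\alpha_{vu}u+\beta_{vu}(u^2-1)\big)-2\sigma\gamma_v=0 .$$
Dividing by $2\sigma$ gives
$$\theta_v=b_v+\sum_i\alpha_{vi}\,\sigma x_i+\sum_u(\alpha_{vu}u+\beta_{vu}u^2).$$
Truncating both sides gives (2) with input $\sigma x$. ∎

### Amplification by a crowd

A single stray cut can make a panel output anything. We therefore let all panels vote. For each $i\le n$, add a *feedback agent* with density 1 on the window $W_{s_i}$ of each of the $2n+1$ panels.

**Lemma 3 (amplification).** *In any solution, $x\in\partial B^{n+1}$ and $F(x)=0$.*

*Proof.* There are $2|V|(2n+1)+n$ agents, and at most that many cuts. Choose one cut in the interior of every $I_v$ and $J_v$ of every panel. At most $n$ cuts remain; call them *spare*.

Some input interval has no cut in its interior, so its reading is $\pm1$. Thus $x\in\partial B^{n+1}$.

At least $n+1$ panels have no spare cut in their interior. Suppose that $F_i(x)\ne0$. By Lemmas 1 and 2 and the oddness of $F$, in each such panel $W_{s_i}$ has reading
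$$\sigma\operatorname{sign}F_i(\sigma x)=\operatorname{sign}F_i(x).$$
The other panels, at most $n$ of them, have readings in $[-1,1]$. So the $2n+1$ readings cannot sum to zero, and feedback agent $i$ is not satisfied. This is a contradiction. ∎

The instance has polynomial size. Its distribution functions are sums of quadratics in truncations of the argument, so they have division-free circuits. Finally, each $x_i$ is given by (1) with a piecewise-linear $\Phi$, so the map from a solution to $x$ is a valid solution map. This proves Theorem 2. ∎

## 4 BU = BBU

Gluing two copies of a ball gives a sphere, so the two formulations may look interchangeable. The difficulty is in translating solutions. A zero $x$ on the upper half should be reported as it is, and one on the lower half should be negated. If a curve of zeros crosses the seam, this rule is discontinuous. Perturbing the instance moves the zeros off the seam, but they are then no longer exact. We show how to recover an exact zero after the perturbation.

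**Theorem 3.** *BU = BBU. Moreover, if solutions of Consensus Halving are reported as increasing lists of cuts, then every problem in BU has a separable linear reduction to Consensus Halving with piecewise-linear densities.*

### Comparison to Theorem 2

Theorem 3 starts from a potentially larger class, and it obtains the restrictive kind of reduction used for FIXP [7]. Its proof relies on real algebraic geometry, whereas that of Theorem 2 is elementary.

### 4.1 Proof

The inclusion BU $\subseteq$ BBU is easy. The map $y(x)=(\varphi(x),1-\|x\|_\infty)$ sends $B^n$ into $S^n$ and is odd on $\partial B^n$. So an instance $f$ of Borsuk–Ulam reduces to $f(y(x))-f(-y(x))$.

For the converse, fix an instance $f$ of Ball-BU and a circuit $\psi:B^n\to B^q$. We construct an instance of Cube-BU whose zeros reveal $\psi(x^*)$ for a zero $x^*$ of $f$.

#### The penalty function

Let $E(x)\in\mathbb R^k$ list the values of all wires of $f$ on input $x$, beginning with $x$ itself. Let $g:\mathbb R^k\to[0,\infty)$ be the sum of the squares of the following expressions:

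- $(z_i-1)^+$ and $(-z_i-1)^+$, for each input wire $i$;
- $z_j$, for each output wire $j$;
- $z_j-c$, for a wire $j$ carrying a constant $c$;
- $z_j-(z_a\circ z_b)$, for a gate $\circ\in\{+,-,\times\}$ with inputs $a,b$ and output $j$;
- $z_jz_b-z_a$, for a division gate;
- $(z_j-z_a)(z_j-z_b)$, $(z_a-z_j)^+$ and $(z_b-z_j)^+$, for a max gate, and symmetrically for a min gate.

The function $g$ is $C^1$ and semialgebraic, and $\nabla g$ has a division-free circuit of polynomial size. By induction over the gates, $g(z)=0$ if and only if $z=E(x)$ for a zero $x\in B^n$ of $f$.

Call $\omega\in B^k$ *stationary for $(z,r)$* if
$$\omega=[\,\omega-\nabla g(z+r\omega)\,].$$
Equivalently, $\omega_i=-\operatorname{sign}\partial_ig(z+r\omega)$ whenever this derivative is nonzero. These are the first-order conditions for minimizing $g$ over the box $z+rB^k$.

#### The perturbation

For a matrix $A\in\mathbb R^{n\times(n+1)}$, let
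$$f_A(x)=f(x)-A\,u(x),\qquad u(x)=(x,\,1-\|x\|_\infty).$$
The map $f_A$ is still odd on $\partial B^n$.

**Lemma 4.** *One can construct in polynomial time circuits for a matrix $A$ and numbers $r,\delta>0$ with the following property.*

$(*)$ *Every zero $x\in B^n$ of $f_{\delta A}$ lies in the interior of $B^n$. Moreover, $g(E(x)+r\omega)=0$ for every $\omega$ that is stationary for $(E(x),r)$.*

So every stationary point in a suitable box around a perturbed zero gives an exact zero of $f$. The proof is in Appendix A.

#### The reduction

Write $h=f_{\delta A}$. The variables are $(t,y,w,v)\in\partial B^{1+n+k+q}$. Abbreviate
$$x=ty,\qquad \omega=2tw,\qquad x^*=[\,x+r(\omega_1,\dots,\omega_n)\,].$$
Define $F=(F_1,F_2,F_3)$, with values in $\mathbb R^{n+k+q}$, by
$$\begin{aligned}
F_1&=(1+t)\,h(y)-(1-t)\,h(-y),\\
F_2&=2w-t\,[\,\omega-\nabla g(E(x)+r\omega)\,],\\
F_3&=2v-t\,\psi(x^*).
\end{aligned}$$
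Negating all variables leaves $x$, $\omega$ and $x^*$ unchanged, so $F$ is odd. It is defined on the whole cube and has a polynomial-size circuit.

Consider any zero of $F$.

- From $F_2=0$ and $F_3=0$, all coordinates of $w$ and $v$ have absolute value at most $1/2$. Hence $(t,y)\in\partial B^{1+n}$.
- If $y\in\partial B^n$, then $F_1=2h(y)$, which is nonzero by $(*)$. So $y$ is interior and $t=\pm1$. Now $F_1=0$ says that $h(x)=0$.
- Multiplying $F_2=0$ by $t$ shows that $\omega$ is stationary for $(E(x),r)$. By $(*)$, $g(E(x)+r\omega)=0$. Therefore $x^*$ is a zero of $f$.
- From $F_3=0$ we get $\psi_l(x^*)=2tv_l=|2v_l+t|-1$ for each $l$.

Taking $\psi$ to be the identity gives a PL-reduction from Ball-BU to Cube-BU. By Section 3, Cube-BU reduces to Consensus Halving, which is in BU. Hence BBU $\subseteq$ BU.

For the second claim, reduce the given problem to Ball-BU, and let $\psi$ be the solution map of that reduction. Its outputs on $B^n$ are at most exponentially large, so we may scale them into $[-1,1]$ by a rational factor. Apply Section 3 to $F$, with the input interval of $t$ placed first.

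In every solution, all readings other than $t$ lie strictly between $-1$ and $1$. So each of the other input intervals contains a cut, and this accounts for all spare cuts. It follows that the $j$-th cut lies in input interval $j+1$, and that this interval has reading $t(-1)^{j-1}\theta_j$, where $\theta_j$ is the offset of the cut from its centre. If the interval encodes $v_l$, then
$$\psi_l(x^*)=2tv_l=2(-1)^{j-1}\theta_j .$$
This is a fixed affine function of the position of a single cut. ∎

## 5 Discussion

Exact consensus halving is as hard as the Borsuk–Ulam theorem itself, whether that theorem is stated on a sphere or on a ball. The degree of the densities cannot be lowered. With piecewise-constant densities the solutions form a union of rational polyhedra, so a rational solution exists, and solution maps preserve rationality. On the other hand, the instance $f(x)=x_1|x_1|-2x_2|x_2|$ of Borsuk–Ulam has only irrational solutions.

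Our results do not say whether BU is larger than FIXP. The argument also depends on having exactly as many cuts as agents, since one more cut would let the encoded point leave the sphere. How many extra cuts are needed before exact halving becomes easy?

## Appendix A: Proof of Lemma 4

We first show that $(*)$ holds for sufficiently small parameters, and then choose the parameters explicitly.

### A.1 Preliminaries

A property of positive numbers $(\varepsilon_1,\dots,\varepsilon_m)$ holds *eventually* if it holds for all sufficiently small $\varepsilon_1$, then all sufficiently small $\varepsilon_2$ (depending on $\varepsilon_1$), and so on. A finite conjunction of such properties again holds eventually.

The *dominant* monomial of a nonzero polynomial is the one with the least exponent of $\varepsilon_m$, with ties broken by $\varepsilon_{m-1}$, and so on. By induction on $m$, the polynomial eventually has the sign of its dominant coefficient.

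We use the following standard facts about semialgebraic sets and functions [6, Chapters 3, 4, 6, 7].

- **(F1)** A function on $(0,\delta_0)$ is $C^1$ and monotone near $0$. A subset of $(0,\delta_0)\times\mathbb R^n$ with finite fibres is, near $0$, a finite union of graphs.
- **(F2)** From a family of nonempty sets one can choose points semialgebraically.
- **(F3)** Given finitely many subsets of the plane and functions on them, there is a region $\{0<r<r_0,\ 0<\delta<\eta(r)\}$, with $\eta$ positive and continuous, that lies inside or outside each set. Each of the functions that is defined on the region is $C^1$ there.
- **(F4)** If all fibres of a map over a set $Y$ have dimension $e$, then the preimage of $Y$ has dimension $\dim Y+e$. Images do not increase dimension. A subset of $\mathbb R^m$ of dimension less than $m$ lies in the zero set of a nonzero polynomial.

### A.2 From a nearby point to an exact zero

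The next lemma is a version, with a moving centre, of an argument of Milnor [15, §3].

**Lemma 5.** *Let $z:(0,\delta_0)\to\mathbb R^k$ be semialgebraic, with $z(\delta)\to z_0$ as $\delta\to0$ and $g(z_0)=0$. Then, eventually in $(r,\delta)$, every $\omega$ that is stationary for $(z(\delta),r)$ satisfies $g(z(\delta)+r\omega)=0$.*

*Proof.* By (F1), we may assume that the coordinates of $z$ are $C^1$ and monotone. Then $\ell(\delta)=\|z(\delta)-z_0\|_1$ tends to $0$, and $\ell'=\|z'\|_1$.

On the set of pairs $(r,\delta)$ where the conclusion fails, choose a witness $\omega(r,\delta)$ by (F2). By (F3), there is a region $\Omega$ of the stated form on which one of two things happens. Either the conclusion holds throughout $\Omega$, and we are done. Or it fails throughout, $\omega$ is $C^1$, and each $\partial_ig(z(\delta)+r\omega(r,\delta))$ has constant sign. Assume the latter, and put
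$$G(r,\delta)=g\big(z(\delta)+r\omega(r,\delta)\big)>0 .$$

For each $i$, either $\partial_ig$ vanishes throughout $\Omega$, or $\omega_i$ is the constant $-\operatorname{sign}\partial_ig$. The derivatives of $\omega$ therefore drop out of the chain rule:
$$\partial_rG=-\|\nabla g\|_1,\qquad \partial_\delta G=\nabla g\cdot z'\le\|\nabla g\|_1\,\ell'. \tag{3}$$

Fix $r<r_0$. Choose $\delta$ so small that $[r/2,r]\times(0,\delta]\subseteq\Omega$ and $\ell(\delta)\le r/2$. For $0<\tau\le\delta$, let $\rho(\tau)=r-\ell(\delta)+\ell(\tau)$, which lies in $[r/2,r]$. By (3), $G(\rho(\tau),\tau)$ is nonincreasing in $\tau$.

Now take any $r'\in(0,r/2]$. For all small $\tau$, the segment $[r',r]\times\{\tau\}$ lies in $\Omega$, and $G$ is nonincreasing along it. Hence
$$G(r,\delta)\le G(\rho(\tau),\tau)\le G(r',\tau)\le\max\{g(\zeta):\|\zeta-z_0\|_\infty\le r'+\ell(\tau)\}.$$
Letting $\tau\to0$ and then $r'\to0$ gives $G(r,\delta)\le g(z_0)=0$, a contradiction. ∎

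### A.3 General position

**Lemma 6.** *Order the parameters as the entries of $A$, then $r$, then $\delta$. Then $(*)$ holds eventually.*

*Proof.* Let $d=n(n+1)$. Since $u(x)\ne0$, the matrices $A$ with $f_A(x)=0$ form an affine space of dimension $d-n$ for each $x\in B^n$. By (F4), the set $\{(x,A):f_A(x)=0\}$ has dimension $d$, and its part over $\partial B^n$ has dimension $d-1$.

So the matrices for which $f_A$ has a boundary zero, or infinitely many zeros, form a set of dimension less than $d$. This set lies in the zero set of a nonzero polynomial $Q$. Let $P$ be a nonzero homogeneous component of $Q$. Eventually $P(A)\neq0$.

Fix such an $A$. Then $Q(\delta A)\ne0$ for all small $\delta$, so $f_{\delta A}$ has finitely many zeros, all interior. By (F1), these zeros form finitely many semialgebraic curves $x_j(\delta)$, each with a limit in $B^n$. By continuity, each limit is a zero of $f$. Apply Lemma 5 to each curve $E(x_j(\delta))$. ∎

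### A.4 Choosing the parameters deterministically

As in the general-position step of [16], we make each perturbation far smaller than the previous one. The numbers are generated by repeated squaring, as in [13, 7].

Introduce a variable for each wire of the circuits for $f_{\delta A}$, $g$ and $\nabla g$. Then $(*)$ becomes a universally quantified formula of polynomial length, with polynomials of bounded degree and $m=n(n+1)+2$ free variables.

We use quantifier elimination in the following form [1, Theorem 14.16]. Consider a formula with one block of $\kappa$ quantifiers, $m$ free variables, degrees at most $D$, and integer coefficients of at most $\lambda$ bits. It is equivalent to a quantifier-free formula whose integer polynomials have degree $D^{O(\kappa)}$ and coefficients of $\lambda D^{O(\kappa m)}$ bits. In our case both bounds are at most $2^p$, for an explicit polynomial $p$ in the input size.

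Set
$$L=p+m+1,\qquad \varepsilon_j=2^{-2^{jL}}\quad(j=1,\dots,m).$$
The number $\varepsilon_j$ is obtained from $1/2$ by $jL$ squarings.

Take any nonzero polynomial of the quantifier-free formula. At this point, its monomial with exponents $e_1,\dots,e_m$ has value $2^{-\sum_je_j2^{jL}}$. Since every $e_j<2^L$, the dominant monomial is the largest, by a factor of at least $2^{2^L}$. There are at most $2^{(p+1)m}$ other monomials, with coefficients at most $2^{2^p}$ in absolute value, and $2^L>2^p+(p+1)m$. So the polynomial has the sign of its dominant coefficient.

Thus every polynomial in the formula takes its eventual sign at $(\varepsilon_1,\dots,\varepsilon_m)$. By Lemma 6, $(*)$ holds there. The elimination is used only in this analysis; the reduction needs just the value of $L$. ∎

## Appendix B: Additional gates for Theorem 2

We prove Lemma 1, postponing normality to the last step.

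**1. Arithmetic.** Inputs, constants in $[-1,1]$, negations and half-sums $(u\pm u')/2$ each take one node of the form (2). The remaining operations are built as follows.

- *Product.* With $d_\pm=[(u\pm u')/2]$, we have $uu'=[\,d_+^2-d_-^2\,]$.
- *Maximum.* With $e=[(u'-u)/2-1]$, we have $\max(u,u')=[\,u+2e+2\,]$.
- *Minimum.* We use $\min(u,u')=-\max(-u,-u')$.

**2. Scaling and division.** Following the division-removal idea of [7], represent each wire of $F$ as a quotient $p/q$ of two nodes, with $|p|\le1$ and $0<q\le1$. An input $x_i$ is represented by $(x_i,1)$. A constant $c$ is represented by $(c,1)/\max(1,|c|)$. A gate applied to $(p,q)$ and $(p',q')$ is represented as follows.

| Gate | Numerator | Denominator |
|---|---|---|
| $\pm$ | $(pq'\pm p'q)/2$ | $qq'/2$ |
| $\times$ | $pp'$ | $qq'$ |
| $\div$ | $pq'p'$ | $q\,p'^2$ |
| $\max$ | $\max(pq',p'q)$ | $qq'$ |
| $\min$ | $\min(pq',p'q)$ | $qq'$ |

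For $x\in\partial B^{n+1}$, the promise on $F$ gives $p'\ne0$ at every division, so all denominators stay positive. These nodes form an acyclic system, so their values are determined by $x$. In particular, the numerator $p_i$ of output $i$ has the sign of $F_i(x)$.

**3. Threshold.** Add the node $s_i=[\,s_i+p_i\,]$. If $p_i>0$, this equation forces $s_i=1$. If $p_i<0$, it forces $s_i=-1$.

**4. Normal form.** For every input and every node built so far, add a negated node $\bar x_i=[-x_i]$ or $\bar u=[-u]$. These new equations are normal. In the old equations, replace each term $\alpha x_i$ with $\alpha>0$ by $-\alpha\bar x_i$. Replace each term $\alpha u+\beta u^2$ by
$$(-au+\beta u^2)-(a+\alpha)\,\bar u,\qquad a=|\alpha|+2|\beta| .$$
Since $\bar x_i=-x_i$ and $\bar u=-u$ in every consistent assignment, no right-hand side changes its value. The resulting circuit is normal. ∎
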